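# Exact spin vortex and critical atom number in a dipolar spinor Bose-Einstein condensate with an optical plug

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that an optical plug lowers the atom number needed for a ground-state spin vortex in a $^{87}$Rb dipolar condensate to about $10^5$. We treat the three-dimensional mean-field problem analytically when the plug is wide and the condensate forms a ring of radius $R$. We prove that above a critical atom number, and up to any fixed line density, the flux-closure vortex is the exact ground state. It is unique up to its phase and sense of circulation. The critical number is asymptotically proportional to $1/R$, so mean-field theory places no positive lower limit on it. Its prefactor is the first-order transition point of a cutoff-free ring model, for which we give explicit upper and lower bounds. We also derive a sufficient condition for the vortex to be the ground state in an axisymmetric trap of finite size.

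## I. Introduction

A ground state can change its topology when two energies compete, and ultracold gases allow this competition to be tuned. A ferromagnetic spinor Bose-Einstein condensate (BEC) is a simple example. Its kinetic energy prefers parallel spins, while the magnetic dipole-dipole interaction (MDDI) prefers spins that close their flux on loops.

Numerical minimization shows that the MDDI wins in a large condensate, whose ground state is then a polar-core spin vortex [1–3]. Later numerical and variational work has addressed vortex cores [4] and self-bound magnetic vortices [5,6]. For $^{87}$Rb the required atom number is large. Tang *et al.* [7] proposed piercing the cloud with an optical plug, and their simulations lowered the critical number from $1.4\times10^6$ to $1\times10^5$. This is the lowest value we know of. Their analytical support was a comparison of two trial states on a ring of zero thickness, with a cutoff in the MDDI.

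The rigorous results we know concern simpler models. Without the MDDI, the ferromagnetic ground state obeys the single mode approximation (SMA) exactly [8]. In a thin solid ferromagnet the MDDI reduces to a local anisotropy [9]. The resulting ring model has a transition between planar onion and vortex states at reduced anisotropy $2.317$ [10,11], and Ref. [11] proves that the vortex is its global minimizer for anisotropy at least $3$. These results concern a one-dimensional unit vector. A condensate also has a variable density, a variable spin length and a phase, and convergence to a ring model would not by itself identify its three-dimensional ground state.

In this paper we identify that ground state for a wide plug, retaining the full MDDI and minimizing over all states. We prove that it is exactly the spin vortex above the critical number
$$N_c\simeq\kappa_c\,\frac{\pi\hbar^2\,l_\rho(l_\rho+l_z)}{2Mc_{dd}R},\qquad 2.15<\kappa_c<3.04,$$
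and that it is not the vortex below. Here $M$ is the atomic mass, $c_{dd}$ is the dipolar coupling, and $l_\rho\ge l_z$ are the oscillator lengths of the ring's cross section. In particular, for every given atom number a suitable plug makes the vortex the mean-field ground state.

Section II defines the model. In Sec. III we construct the vortex and give a criterion for its global minimality. Section IV describes the ring model, and Sec. V states the main theorem and applies it to $^{87}$Rb and $^7$Li. We conclude in Sec. VI. The longer proofs are in the appendices.

## II. Nonlocal dipolar model

We set $\hbar=M=\omega_0=1$, where $\omega_0$ is the radial frequency of the harmonic trap, and use cylindrical coordinates $(\rho,\varphi,z)$. The potential is that of Ref. [7],
$$V=\tfrac12(\rho^2+\lambda^2z^2)+U_0e^{-\rho^2/\sigma^2},\qquad U_0=\tfrac12\sigma^2e^{\ell}.\tag{1}$$
For $\ell>0$ its minimum lies on the circle of radius $R=\sigma\sqrt\ell$, where the radial frequency is $\omega=\sqrt{2\ell}$. A wide plug means $R\to\infty$ at fixed $\ell$ and $\lambda$.

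We write the spin-1 order parameter as a Cartesian vector $\boldsymbol\psi\in\mathbb C^3$, with $\psi_0=\psi_z$ and $\psi_{\pm1}=\mp(\psi_x\mp i\psi_y)/\sqrt2$. The density is $n=|\boldsymbol\psi|^2$, the spin density is $\mathbf f=2\,\mathrm{Re}\,\boldsymbol\psi\times\mathrm{Im}\,\boldsymbol\psi$, and $n^2-|\mathbf f|^2=|\boldsymbol\psi\cdot\boldsymbol\psi|^2$.

Let $c\equiv c_{dd}$, let $\|\cdot\|$ be the $L^2$ norm, and let $P$ be the orthogonal projection onto gradient fields. The MDDI energy is $2\pi c\|P\mathbf f\|^2-(2\pi c/3)\|\mathbf f\|^2$ [7,12]. Adding the contact terms $c_0n^2/2$ and $c_2|\mathbf f|^2/2$ gives
$$E=\int\Big[\tfrac12|\nabla\boldsymbol\psi|^2+Vn+\tfrac g2n^2+\tfrac\gamma2|\boldsymbol\psi\cdot\boldsymbol\psi|^2\Big]d\mathbf r+2\pi c\|P\mathbf f\|^2,\tag{2}$$
with $\gamma=4\pi c/3-c_2$ and $g=c_0-\gamma$. We assume
$$\gamma\ge4\pi c,\qquad g\ge100\pi c.\tag{3}$$
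For $^{87}$Rb, $\gamma\approx15c$ and $g\approx2400c$. The conditions also hold for $^7$Li [13].

A ground state is a minimizer of Eq. (2) with $\int n\,d\mathbf r=N$, at zero magnetic field and with free magnetization. We call its energy $E_0$. It exists because all terms are nonnegative and $V$ is confining, and it is $C^1$ by elliptic regularity.

## III. Exact spin vortex

This section applies to any smooth confining trap that is axisymmetric and even in $z$.

### A. Reduction to real fields

Choosing the phase so that the real and imaginary parts are orthogonal, we can write any spinor as $\boldsymbol\psi=e^{i\theta}(a\mathbf u+ib\mathbf v)$. Here $a\ge b\ge0$, and $\mathbf u,\mathbf v,\mathbf w=\mathbf u\times\mathbf v$ are orthonormal. With $\mathbf B=b\mathbf w$,
$$n=a^2+|\mathbf B|^2,\qquad S\equiv|\boldsymbol\psi\cdot\boldsymbol\psi|=a^2-|\mathbf B|^2,\qquad \mathbf f=2a\mathbf B.$$

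Where $a>b>0$, consider the differential $e^{-i\theta}d\boldsymbol\psi$. Its $\mathbf u$ component is $da+i(a\,d\theta+b\,\mathbf u\cdot d\mathbf v)$. Its $\mathbf v$ component has imaginary part $db$, and its $\mathbf w$ component is $-(a\mathbf u+ib\mathbf v)\cdot d\mathbf w$. Therefore
$$|d\boldsymbol\psi|^2\ge da^2+|d\mathbf B|^2+S(\mathbf u\cdot d\mathbf w)^2+(a\,d\theta+b\,\mathbf u\cdot d\mathbf v)^2.\tag{4}$$

The map $\boldsymbol\psi\mapsto(a,\mathbf B)$ is continuous, and the excluded spinors form a proper algebraic set. Hence the map is 1-Lipschitz, and $|\nabla\boldsymbol\psi|^2\ge|\nabla a|^2+|\nabla\mathbf B|^2$ almost everywhere. Making this replacement in Eq. (2) gives a lower bound $\tilde E[a,\mathbf B]\le E[\boldsymbol\psi]$. This step is in the spirit of the mass redistribution of Ref. [8], but it preserves the vector $\mathbf f$ and hence the MDDI.

### B. Vortex profile

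The flux-closure ansatz [1,2] is $\boldsymbol\psi=a\mathbf e_z\pm ib\,\mathbf e_\rho$, with axisymmetric $a,b\ge0$. Its components $(\psi_1,\psi_0,\psi_{-1})$ have winding numbers $(-1,0,1)$. Its spin density $\pm2ab\,\mathbf e_\varphi$ is divergence free, so $P\mathbf f=0$ and its energy is
$$E_{\rm ax}=\int\Big[\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2+\frac{b^2}{2\rho^2}+Vn+\tfrac g2n^2+\tfrac\gamma2(a^2-b^2)^2\Big]d\mathbf r.$$

As in the scalar theory [14], this functional is strictly convex in $(a^2,b^2)$. It therefore has a unique minimizer $(a_v,b_v)$, which is even in $z$. We denote its energy by $E_v$. Replacing $(a,b)$ by $(\max(a,b),\min(a,b))$ cannot raise the energy, so $a_v\ge b_v$.

Define $L=-\frac12\nabla^2+V+gn_v-\mu$ and $H_\pm=L\pm\gamma S_v$, where $\mu$ is the chemical potential. With $\mathbf B_v=b_v\mathbf e_\varphi$, the Euler-Lagrange equations are
$$H_+a_v=0,\qquad H_-\mathbf B_v=0.\tag{5}$$
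By the maximum principle $a_v>0$, so $H_+\ge0$. Likewise, either $b_v\equiv0$ or $b_v>0$ off the axis.

If $b_v\equiv0$, then $E_0<E_v$. Indeed, the sum of $\|P(n_v\mathbf e_j)\|^2$ over the three Cartesian axes is $\|n_v\|^2$. Polarizing the cloud along the best axis thus changes the energy by at most $c_2\|n_v\|^2/2<0$.

If $b_v\not\equiv0$, we call $e^{i\theta_0}(a_v\mathbf e_z\pm ib_v\mathbf e_\rho)$ *the vortex*. Equation (5) gives $[L+\gamma(a_v+b_v)^2](a_v-b_v)=b_v/2\rho^2$, so $a_v>b_v$ off the axis. We will use two further facts.

* **Rigidity.** A ground state with $(a,\mathbf B)=(a_v,\pm\mathbf B_v)$ is the vortex. Its energy equals $\tilde E=E_v$, so the last two terms of Eq. (4) vanish. The first forces $\mathbf u=\pm\mathbf e_z$, and the second then makes $\theta$ constant.
* **Minimality in its sector.** Every state whose components are $e^{-im\varphi}$ times axisymmetric functions, $m=1,0,-1$, has $E\ge E_v$. For such a state $|\partial_\varphi\boldsymbol\psi|^2=n-|\psi_z|^2\ge b^2$, so $E\ge E_{\rm ax}[a,b]$.

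### C. Criterion for global minimality

We expand around the vortex, following a device from Ginzburg-Landau theory [15,16]. Completing the squares in $n$ and $S$ and using Eq. (5), we obtain for any state with $N$ atoms
$$\tilde E-E_v=\langle a,H_+a\rangle+\langle\mathbf B,H_-\mathbf B\rangle+\tfrac g2\|n-n_v\|^2+\tfrac\gamma2\|S-S_v\|^2+2\pi c\|P(2a\mathbf B)\|^2.\tag{6}$$

We will repeatedly use the inequality
$$\alpha X^2+\beta Y^2\ge\frac{(X\pm Y)^2}{\alpha^{-1}+\beta^{-1}},\qquad\alpha,\beta>0.\tag{7}$$
It shows that the third and fourth terms of Eq. (6) sum to at least $2\|a^2-a_v^2\|^2/(g^{-1}+\gamma^{-1})$. Since $|\mathbf B|\le a$, we have $|(a-a_v)\mathbf B|\le|a^2-a_v^2|$. A second use of Eq. (7) then gives
$$E-E_v\ge\langle\mathbf B,H_-\mathbf B\rangle+k\|P(2a_v\mathbf B)\|^2,\qquad\frac1k=\frac1{2\pi c}+\frac2g+\frac2\gamma.\tag{8}$$
The right side is a quadratic form, although no deviation has been assumed small.

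Suppose $b_v\not\equiv0$. On functions $\chi(\rho,z)e^{im\varphi}$, the operator $H_-$ acts as $H_m=H_0+m^2/2\rho^2$. Since $H_1b_v=0$ with $b_v>0$, we have $H_1\ge0$. Let $-e_0<0$ and $e_2>0$ be the lowest eigenvalues of $H_0$ and $H_2$, with normalized positive eigenfunctions $\chi_0$ and $\chi_2$. Let $\Delta$ be the second eigenvalue of $H_0$.

We bound the MDDI from below with test potentials, as in micromagnetics [17]. Take $\Phi_x=\alpha(\rho,z)\cos\varphi$ with $\alpha$ even in $z$, and $\Phi_z=\beta(\rho,z)$ odd in $z$, normalized by $\|\nabla\Phi_j\|=1$. Set $\mathbf h_j=2a_v\nabla\Phi_j$ and
$$O_0=\int a_v\chi_0\Big(\partial_\rho\alpha+\frac\alpha\rho\Big),\quad O_2=\int a_v\chi_2\Big(\partial_\rho\alpha-\frac\alpha\rho\Big),\quad O_z=2\int a_v\chi_0\,\partial_z\beta.$$

**Proposition 1.** *If $\Delta>0$ and*
$$\frac{O_0^2}{e_0}-\frac{O_2^2}{e_2}>\frac1k+\frac{\|\mathbf h_x\|^2}{\Delta},\qquad\frac{O_z^2}{e_0}>\frac1k+\frac{\|\mathbf h_z\|^2}{\Delta},\tag{9}$$
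*then the vortex is the only ground state.*

*Proof.* Let $\Phi_y=\alpha\sin\varphi$. The three gradients are orthonormal, so $\|P(2a_v\mathbf B)\|^2\ge\sum_j\langle\mathbf h_j,\mathbf B\rangle^2$.

The negative eigenspace of $H_-$ is spanned by the three fields $\chi_0\mathbf e_j$. Each lies, together with $\mathbf h_j$, in its own symmetry sector. The sector for $j=z$ has total angular momentum $0$. Those for $j=x,y$ have total angular momentum $\pm1$ and opposite parity under $y\to-y$. In all other sectors $H_-\ge0$. The kernel of $H_-$ consists of $b_v$ times first harmonics in $\varphi$. The first harmonics of $\mathbf h_j$ are odd in $z$, so $\mathbf h_j$ is orthogonal to this kernel.

In sector $j$, write $\mathbf B=t\chi_0\mathbf e_j+\mathbf B_++\mathbf B_0$, with $\mathbf B_+$ in the positive spectral subspace and $\mathbf B_0$ in the kernel. The Cauchy-Schwarz inequality gives $\langle\mathbf h_j,\mathbf B_+\rangle^2\le\tau_j\langle\mathbf B_+,H_-\mathbf B_+\rangle$, with
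$$\tau_x=\tau_y=O_2^2/e_2+\|\mathbf h_x\|^2/\Delta,\qquad\tau_z=\|\mathbf h_z\|^2/\Delta.$$
This holds because $\mathbf h_j$ contains only the harmonics $|m|\le2$, where every positive eigenvalue other than $e_2$ is at least $\Delta$. The projection of $\mathbf h_x$ on the $\chi_2$ modes has norm $|O_2|$, and that of $\mathbf h_z$ vanishes. By Eq. (7),
$$k\langle\mathbf h_j,\mathbf B\rangle^2+\langle\mathbf B_+,H_-\mathbf B_+\rangle\ge\frac{t^2\langle\mathbf h_j,\chi_0\mathbf e_j\rangle^2}{k^{-1}+\tau_j}.$$
The overlap on the right is $O_0$ or $O_z$, so by Eq. (9) this exceeds $e_0t^2$ unless $t=0$. Hence the form in Eq. (8) is nonnegative, and it vanishes only if $H_-\mathbf B=0$.

A ground state therefore has $\mathbf B=b_v\mathbf w(\varphi)$, and every term of Eq. (6) vanishes. Thus $a=a_v$, $|\mathbf w|=1$, and $\nabla\cdot(a_vb_v\mathbf w)=0$. The part of the last equation that is odd in $z$ gives $w_z=0$. If $w_\rho\neq0$ at some angle, the even part makes $a_vb_v$ a pure power of $\rho$ at each $z$, which is not integrable. So $\mathbf w=\pm\mathbf e_\varphi$, and rigidity completes the proof. ∎

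## IV. Ring model for a wide optical plug

Let $n_1=N/2\pi R$ be the line density, and suppose that $gn_1\to\nu<\infty$ as $R\to\infty$. With $x=\rho-R$, the cross section is described by the positive normalized minimizer $\phi(x,z)$ of
$$\int\big[\tfrac12|\nabla\phi|^2+W\phi^2+\tfrac\nu2\phi^4\big]dx\,dz,\qquad W=\tfrac12(\omega^2x^2+\lambda^2z^2).$$
Define $Q=\int\phi^4$ and the demagnetizing factors
$$\mathcal N_\rho=\frac1Q\int\frac{d^2k}{(2\pi)^2}\,\big|\widehat{\phi^2}\big|^2\frac{k_x^2}{k^2},\qquad\mathcal N_z=1-\mathcal N_\rho.$$
For $\nu=0$ the profile is Gaussian, with $l_\rho=\omega^{-1/2}$ and $l_z=\lambda^{-1/2}$. Then
$$Q=\frac1{2\pi l_\rho l_z},\qquad\mathcal N_\rho=\frac{l_z}{l_\rho+l_z}.\tag{10}$$

We show in Appendix C that low-energy states approach $\sqrt{n_1}\,\phi\,\boldsymbol\zeta(\varphi)$. Up to a constant, their energy per atom in units of $R^{-2}$ is
$$F=\tfrac12\langle|\boldsymbol\zeta'|^2\rangle+I,\qquad I=\Big\langle\tfrac G2(n-1)^2+\tfrac\Gamma2S^2+D_\rho f_\rho^2+D_zf_z^2\Big\rangle.\tag{11}$$
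Here $\langle\cdot\rangle$ is the average over $\varphi$, the densities are those of $\boldsymbol\zeta$, and $\langle n\rangle=1$. The couplings are
$$(G,\Gamma,D_j)=n_1R^2Q\,(g,\gamma,2\pi c\mathcal N_j).$$
We parametrize them by
$$\kappa=4D_\rho,\qquad\epsilon=D_\rho/\Gamma,\qquad\eta=D_\rho/G.$$
The value $\eta=0$ stands for the constraint $n\equiv1$. When $\mathcal N_\rho\le1/2$, Eq. (3) implies
$$\epsilon\le\tfrac14,\qquad\eta\le\tfrac1{100},\qquad D_z\ge D_\rho.\tag{12}$$

The best state of the form $a\mathbf e_z+ib\,\mathbf e_\rho$ with constant $a,b$ has $a_*^2=(1+s)/2$ and $b_*^2=(1-s)/2$, where $s=\min(1,\epsilon/\kappa)$. Its energy is $F_v=\kappa/8\epsilon$ for $\kappa\le\epsilon$, and $F_v=\frac14-\epsilon/8\kappa$ for $\kappa\ge\epsilon$.

**Proposition 2.** *Assume Eq. (12), and vary $\kappa$ at fixed $\epsilon$, $\eta$ and $D_z/D_\rho$. There is a number $\kappa_c$ with*
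$$\kappa_-\equiv\frac{112+\sqrt{12544-12416\,\epsilon}}{97}\le\kappa_c\le\frac3{1-\eta}\tag{13}$$
*such that $\min F<F_v$ for $0<\kappa<\kappa_c$, while for $\kappa>\kappa_c$ every minimizer has $(a,\mathbf B)=(a_*,\pm b_*\mathbf e_\varphi)$. The slope of $\min F$ jumps at $\kappa_c$. For $2.155\le\kappa<\kappa_c$, the component $f_\varphi$ of every minimizer changes sign around the ring.*

The proof is in Appendix A. The transition is thus of first order, and just below it the ring carries head-to-head and tail-to-tail walls, as in an onion state. Comparing the vortex only with a uniform SMA state would put the transition at $\kappa=1+\sqrt{1-\epsilon}\le2$, which Eq. (13) rules out.

## V. Results on the topological phase transition

We can now state the main result for the three-dimensional energy (2). It is proved in Appendices B and C.

**Theorem.** *Consider a sequence of condensates in the trap (1) that satisfy Eq. (3), with $R\to\infty$ at fixed $\lambda$, $\ell$ and $\gamma/c$. Suppose that $gn_1\to\nu<\infty$, that $c/g$ converges, and that*
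$$\kappa=8\pi c\,\mathcal N_\rho Q\,n_1R^2\to\kappa_\infty\in[0,\infty].$$
*If $\kappa_\infty<\infty$, suppose also that $\mathcal N_\rho\le1/2$. Then the following hold for all sufficiently large $R$.*

*(i) If $\kappa_\infty>\kappa_c$ (in particular if $\kappa_\infty=\infty$), the ground states are exactly $e^{i\theta_0}(a_v\mathbf e_z\pm ib_v\mathbf e_\rho)$, with $b_v>0$ off the axis.*

*(ii) If $\kappa_\infty<\kappa_c$, then $E_0<E_v$. No axisymmetric state with winding numbers $(-1,0,1)$ is then a ground state.*

For a given atomic species the threshold is explicit.

**Corollary.** *Fix couplings satisfying Eq. (3) and a trap shape with $\lambda\ge\omega$. Let*
$$N_c=\kappa_c\,\frac{\pi\,l_\rho(l_\rho+l_z)}{2cR},\tag{14}$$
*with $\kappa_c$ evaluated from Eq. (10). For any $\delta,K>0$ and all sufficiently large $R$, the vortex is the only ground state when $(1+\delta)N_c\le N\le KR$. It is not a ground state when $0<N\le(1-\delta)N_c$.*

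*Proof.* A sequence of counterexamples has a subsequence on which $n_1$ converges and $NR$ either converges or tends to infinity. If $NR$ converges, then $\nu=0$, and Eq. (10) gives $\kappa=\kappa_cN/N_c$. Otherwise $\kappa\to\infty$. Both cases contradict the theorem. ∎

For $^{87}$Rb with $\omega_0=2\pi\times100$ Hz, the length unit is $1.08\ \mu$m and $c=2.59\times10^{-5}$. Take $\lambda=20$, as in Ref. [7], and $\ell=2$. Then $\epsilon\approx0.099$ and $\eta\approx6\times10^{-4}$, so $2.25\le\kappa_c\le3.01$ and
$$9\times10^4\lesssim N_cR\lesssim1.2\times10^5.$$
At $R=100$ this leading-order formula gives about $10^3$ atoms, a hundred times fewer than in Ref. [7]. The corresponding barrier, $U_0\approx1.8\times10^4$, is much higher than the ones simulated there.

The ring estimate of Ref. [7] treats the cutoff angle as independent of the radius, and so favors small rings. In Eq. (11) the cross section replaces the cutoff, and large rings are favored. This is compatible with the finite window of widths found numerically at fixed $U_0$, because widening the plug at fixed height lowers $\ell$ and eventually removes the ring. Also, $a_v>0$ on the axis. The coreless vortex of Ref. [7] is therefore a polar-core vortex with a very dilute core, in agreement with the absence of a transition between the two.

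Reference [7] also raised the case of $^7$Li, whose spin exchange is very strong. The scattering lengths in Ref. [13] give $\epsilon,\eta<0.002$, so $2.30\le\kappa_c\le3.01$. Strong ferromagnetism is thus no obstacle. The threshold is set by $Mc_{dd}$ and the geometry.

## VI. Conclusions

With a wide optical plug, the flux-closure vortex is the exact and unique mean-field ground state above a critical atom number that decreases as $1/R$. The threshold is asymptotically sharp, and the transition is of first order in the limit.

We have bounded $\kappa_c$ but not found it in closed form. We have also not estimated how large $R$ must be, so the narrow plugs simulated in Ref. [7] are not covered by the theorem. Proposition 1 applies to them, but testing it requires a two-dimensional computation that we have not performed. Finally, the spin energy per atom at threshold falls as $R^{-2}$. In an experiment, residual magnetic fields, temperature and fluctuations beyond mean field will limit the useful radius.

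## Appendix A: Proof of Proposition 2

*Lower bound.* Take $\boldsymbol\zeta=(\mathbf e_z+i\,\mathbf w\times\mathbf e_z)/\sqrt2$ with $\mathbf w=(\cos\theta,\sin\theta,0)$. Then $4F=\langle\theta'^2+\kappa\cos^2(\theta-\varphi)\rangle$.

The choice $\theta=0$ gives $4F=\kappa/2$, which is below $4F_v$ for $0<\kappa\le1$. The choice $\theta=-\frac14\sin2\varphi$ gives
$$4F=\tfrac18+\tfrac\kappa2\big[1-J_1(\tfrac12)\big]\le\tfrac18+\tfrac{97}{256}\kappa,$$
since the Bessel function obeys $J_1(\frac12)\ge\frac14-\frac1{128}$. For $\kappa\ge1$ this is below $4F_v$ whenever $97\kappa^2-224\kappa+128\epsilon<0$, that is, for $\kappa<\kappa_-$. Equation (12) gives $\kappa_->2.156$. From now on we take $\kappa\ge2.155$.

*Excess energy.* Let $t^2=B_\rho^2+B_z^2$. The reduction of Sec. III A, together with $\Gamma s=1/4$, gives
$$F-F_v\ge\Big\langle\tfrac12(|\mathbf B'|^2-|\mathbf B|^2)+\tfrac G2(n-1)^2+\tfrac\Gamma2(S-s)^2+\kappa a^2t^2\Big\rangle.\tag{A1}$$
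We split the $G$ term in half and use two pointwise bounds,
$$\tfrac G4(n-1)^2+\kappa a^2t^2\ge\tfrac12(1-\eta)\kappa t^2,$$
$$\tfrac G4(n-1)^2+\tfrac\Gamma2(S-s)^2\ge\frac{\kappa\,(b^2-b_*^2)^2}{2(\epsilon+2\eta)}.$$
The first follows from $a^2\ge n/2$ when $n\ge1-\eta$. Otherwise $t^2\le1/2$, and it reduces to $(1-n-2\eta)^2\ge0$. The second is Eq. (7). Hence
$$2(F-F_v)\ge\Big\langle|\mathbf B'|^2-|\mathbf B|^2+(1-\eta)\kappa t^2+\frac{\kappa\,(b^2-b_*^2)^2}{\epsilon+2\eta}\Big\rangle.\tag{A2}$$
Here $(1-\eta)\kappa>2.13$, $\kappa/(\epsilon+2\eta)>7.9$ and $b_*^2>0.44$. The same bounds with $s=0$ give
$$2I\ge\big\langle2.13\,t^2+7.9\,(b^2-\tfrac12)^2\big\rangle.\tag{A3}$$
In cylindrical components, an integration by parts yields
$$\langle|\mathbf B'|^2-|\mathbf B|^2\rangle=\langle B_\varphi'^2+B_\rho'^2+4B_\varphi'B_\rho+B_z'^2-B_z^2\rangle.\tag{A4}$$

*Upper bound.* For every integer $m$ we have $m^2(m^2+3)\ge4m^2$. Fourier expansion therefore shows that Eq. (A4) is at least $-3\langle t^2\rangle$, which is the inequality of Ref. [11]. So $\min F=F_v$ at $\kappa=3/(1-\eta)$.

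*A dichotomy.* Suppose $F\le F_v$. We claim that either $(a,\mathbf B)=(a_*,\pm b_*\mathbf e_\varphi)$, or $B_\varphi$ changes sign and $I>1/64$.

First let $B_\varphi\ge0$ everywhere; the opposite sign is equivalent. The field $\mathbf B_*=b_*\mathbf e_\varphi$ satisfies $\mathbf B_*''=-\mathbf B_*$, so
$$\langle|\mathbf B'|^2-|\mathbf B|^2\rangle\ge-\langle|\mathbf B-\mathbf B_*|^2\rangle.$$
Equation (A2) then gives $2(F-F_v)\ge\langle Y\rangle$, where
$$Y=2.13(b^2-B_\varphi^2)+7.9(b^2-b_*^2)^2-(b^2-2b_*B_\varphi+b_*^2).$$
This is concave in $B_\varphi\in[0,b]$, so it suffices to check the endpoints. At $B_\varphi=0$, minimizing over $b^2$ gives $Y\ge0.13\,b_*^2-1.13^2/31.6>0$. At $B_\varphi=b$ we have $Y\ge(7.9b_*^2-1)(b-b_*)^2$. Thus $Y\ge0$, with equality only at $\mathbf B=\mathbf B_*$. Equation (A1) then gives $a=a_*$.

Now let $B_\varphi$ change sign. Equations (A2) and (A4) give $\langle B_\varphi'^2+4B_\varphi'B_\rho\rangle\le0$. With Eq. (A3),
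$$\langle B_\varphi'^2\rangle\le16\langle B_\rho^2\rangle\le15.03\,I.$$
Put $q=2^{-1/2}-|B_\varphi|$. Then $|q|\le t+\sqrt2\,|b^2-\frac12|$, and the Cauchy-Schwarz inequality with Eq. (A3) gives $\langle q^2\rangle\le1.46\,I$. At a zero of $B_\varphi$ we have $q^2=1/2$. Therefore
$$\tfrac12\le\max q^2\le\langle q^2\rangle+2\pi\sqrt{\langle q^2\rangle\langle q'^2\rangle}\le31\,I,$$
which proves the claim.

*A single transition.* The function $\min F$ is concave, hence continuous, in $\kappa>0$. Let $\kappa_c$ be the smallest $\kappa$ at which it equals $F_v$. It satisfies Eq. (13).

Take $\kappa>\kappa_c$ and a state with $F\le F_v(\kappa)$. At $\kappa_c$ the same state has energy $F-(1-\kappa_c/\kappa)I\ge F_v(\kappa_c)$. Subtracting gives $I\le\epsilon/8\kappa_c<1/64$. By the dichotomy, $(a,\mathbf B)=(a_*,\pm\mathbf B_*)$.

For $2.155\le\kappa<\kappa_c$, every minimizer falls under the second alternative. The slope of $\min F$ is $I/\kappa$ wherever it exists. At $\kappa_c$ it therefore drops from at least $1/64\kappa_c$ to $\epsilon/8\kappa_c^2$. ∎

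## Appendix B: The limit of large radius

In Appendices B and C we divide wave functions by $\sqrt{n_1}$ and use the measure $(\rho/R)\,dx\,dz\,d\varphi/2\pi$, so that states have unit norm. Let $\mathbf y=(x,z)$. Convergence in $L^p$ means convergence on bounded sets of $\mathbf y$ together with uniformly small tails. We pass to subsequences freely, and $C$ denotes constants independent of $R$.

With $\tau=\ell(\rho^2/R^2-1)$, the potential above its minimum is
$$W_R=\frac{R^2}{2\ell}(e^{-\tau}-1+\tau)+\tfrac12\lambda^2z^2.$$
Hence $W_R\to W$ locally uniformly, and $|\mathbf y|^2/C\le W_R\le C|\mathbf y|^2$. Define
$$\|\Psi\|_*^2=\int\big[|\nabla_{\mathbf y}\Psi|^2+(1+|\mathbf y|^2)|\Psi|^2+(R/\rho)^2|\partial_\varphi\Psi|^2\big].$$
Uniformly in $R\ge1$,
$$\|\Psi\|_4^4\le C\,\|(1+|\mathbf y|)\Psi\|\;\|\Psi\|_*^3.\tag{B1}$$
To see this, use a partition of unity in $\rho/R$. On $R/4<\rho<4R$, apply the Gagliardo-Nirenberg inequality on $\mathbb R^2\times S^1$. On $\rho<R/2$ and $\rho>2R$, apply it on $\mathbb R^3$. The change of measure there produces one factor of $R$, which is absorbed by $|\mathbf y|\ge R/2$.

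**(a) Compactness.** By Rellich's theorem, a sequence bounded in $\|\cdot\|_*$ converges in $L^2$ and locally in $L^4$. Each term of the norm is lower semicontinuous. If the transverse energy $\int(\frac12|\nabla_{\mathbf y}\Psi|^2+W_R|\Psi|^2)$ converges to that of the limit, the tails of $|\mathbf y|\Psi$ vanish. Equation (B1), applied to the tails, then gives convergence in $L^4$.

**(b) Profiles.** Let $\phi_R$ be the scalar ground state in the ring with coupling $gn_1$. For $\phi_R$, and also for the pair $(a_v,b_v)$, compactly supported trial functions bound the energy by the corresponding planar minimum plus $o(1)$. No term can then lose energy in the limit. By (a), both converge in $L^2\cap L^4$, and $\phi_R\to\phi$. The limit of $a_v$ is nonzero because $a_v\ge b_v$.

**(c) Spectra.** Let $q_R\to q$ in $L^2$, with $q_R$ axisymmetric. Consider $-\frac12\nabla^2+W_R+q_R+m^2/2\rho^2$ on axisymmetric functions, for fixed $m$. Split $q_R$ into a bounded part and a part that is small in $L^2$. By Eq. (B1), it is then a uniformly small form perturbation.

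The min-max principle, with compactly supported trial functions for the upper bounds and (a) for the lower bounds, shows that the eigenvalues converge to those of $-\frac12\nabla^2+W+q$ on $\mathbb R^2$. The limit has a simple positive ground state $\chi$. So the gap stays bounded below, and the ground states converge to $\chi$ in $L^2\cap L^4$.

In particular, take $m=0$ and a sequence bounded in $\|\cdot\|_*$ whose transverse excitation energy tends to zero. By the gap and (a), it converges in $L^2\cap L^4$ to $\chi$ times an $H^1$ function of $\varphi$.

**(d) Dipolar projection.** In components $(\rho,\varphi,z)$, take smooth compactly supported $\Phi$ and $\mathbf A$ on $\mathbb R^2\times S^1$. The field $(\partial_x\Phi,0,\partial_z\Phi)$ differs from a gradient by $O(1/R)$. The field $(-\partial_zA_\varphi,\ \partial_zA_\rho-\partial_xA_z,\ \partial_xA_\varphi)$ differs from a curl by $O(1/R)$.

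These two families are dense in the range and in the kernel of the planar projection onto gradients. Since $\|P\|\le1$, $P$ converges strongly to that projection. Thus, if a field converges in $L^2$ to $\phi^2\mathbf f(\varphi)$, the squared norm of its projection tends to $Q\langle\mathcal N_\rho f_\rho^2+\mathcal N_zf_z^2\rangle$. The cross term vanishes by parity.

## Appendix C: Proof of the theorem

The products $gn_1$, $\gamma n_1$ and $cn_1$ are bounded. By (b), statement (c) applies to $H_\pm$, with $q_R=n_1(gn_v\pm\gamma S_v)$. Let $h_+\ge0$ be the transverse part of $H_+$, so that
$$H_1=h_++\frac1{2\rho^2}-2\gamma n_1S_v.\tag{C1}$$

**1. The case $\kappa_\infty=0$.** Suppose $b_v\not\equiv0$. Then $b_v/\|b_v\|$ is the ground state of $H_1$ and converges in $L^2\cap L^4$. Equation (C1) gives $0\ge[\frac12-o(1)]R^{-2}-C\gamma n_1$. This is impossible, since $\gamma n_1R^2\to0$. So $b_v\equiv0$, and $E_0<E_v$ by Sec. III B.

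**2. The case $\kappa_\infty=\infty$.** Let $\vartheta=\min(1,2\rho/R)$. The function $R^2(|\nabla\vartheta|^2+\vartheta^2/\rho^2)$ is at most $8$ and tends to $1$ on bounded sets of $\mathbf y$.

If $b_v\equiv0$, minimality of $E_{\rm ax}$ requires $H_1\ge0$. But Eq. (C1) gives
$$\langle\vartheta a_v,H_1\vartheta a_v\rangle\le4R^{-2}-2\gamma n_1\int\vartheta^2a_v^4,$$
which is negative for large $R$. Hence $b_v\not\equiv0$, and the lowest eigenvalue of $H_1$ is zero. By (c), $\Delta$ stays above a positive constant, and $\chi_0$ and $\chi_2$ have a common limit $\chi$.

Testing $H_1\ge0$ with $\vartheta\chi_0$, and using $H_2=H_1+3/2\rho^2$, we find
$$e_0\le[\tfrac12+o(1)]R^{-2},\qquad e_2\ge[\tfrac32-o(1)]R^{-2}.$$

Let $a_\infty$ be the limit of $a_v$. The product $a_\infty\chi$ is nonzero, square integrable and even in $z$, so it is independent of neither $x$ nor $z$. We can therefore fix smooth compactly supported functions $\alpha(\mathbf y)$, even in $z$, and $\beta(\mathbf y)$, odd in $z$, with
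$$\int a_\infty\chi\,\partial_x\alpha\ne0,\qquad\int a_\infty\chi\,\partial_z\beta\ne0.$$

Normalize them as in Sec. III C and return to the units used there. Then $O_0^2/n_1$ and $O_2^2/n_1$ have the same positive limit, $O_z^2/n_1$ has a positive limit, and $\|\mathbf h_j\|^2\le Cn_1$. After multiplication by $c$, the left sides of Eq. (9) are at least $cn_1R^2/C\to\infty$, while the right sides stay bounded. Proposition 1 gives (i).

**3. Energy limit for $0<\kappa_\infty<\infty$.** Let $\mathcal E_R$ be the energy per atom of $\phi_R$, including $\min V$. Let $L_R\ge0$ be its transverse Gross-Pitaevskii operator, with $L_R\phi_R=0$. Completing the square gives
$$\begin{aligned}F_R\equiv R^2\Big(\frac EN-\mathcal E_R\Big)={}&R^2\langle\Psi,L_R\Psi\rangle+\int\frac{R^2}{2\rho^2}|\partial_\varphi\Psi|^2\\&+n_1R^2\Big[\tfrac g2\|n-\phi_R^2\|^2+\tfrac\gamma2\|S\|^2+2\pi c\|P\mathbf f\|^2\Big].\end{aligned}$$
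If $F_R$ is bounded, (c) gives $\Psi\to\phi\,\boldsymbol\zeta$ in $L^2\cap L^4$. Then (a) and (d) give $\liminf F_R\ge F[\boldsymbol\zeta]$. When $\eta\to0$, the bound also forces $|\boldsymbol\zeta|=1$.

Conversely, let $\boldsymbol\zeta$ be smooth, and take $\Psi\propto\phi_R\,\mathbf Z(\rho/R,\varphi)$. Here $\mathbf Z=\boldsymbol\zeta$ for $\rho\ge R/2$, with a fixed Lipschitz extension to the inner disk. If $|\boldsymbol\zeta|=1$ we choose $|\mathbf Z|=1$, which is possible because $S^5$ is simply connected. The $g$ term then vanishes identically. Up to a normalization factor that tends to $1$, the first two terms of $F_R$ equal $\frac12R^2\int\phi_R^2|\nabla\mathbf Z|^2$. This tends to $\frac12\langle|\boldsymbol\zeta'|^2\rangle$, so $F_R\to F[\boldsymbol\zeta]$.

For $\boldsymbol\zeta=a_*\mathbf e_z+ib_*\mathbf e_\rho$, the extension can be kept within the flux-closure ansatz by turning $\mathbf Z$ to $\mathbf e_z$ on the axis.

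It follows that the scaled values of $E_0$ and $E_v$ tend to $\min F$ and $F_v$, and that ground states converge to minimizers of $F$. Also $(a_v,b_v)\to\phi\,(a_*,b_*)$. Proposition 2 now gives (ii).

**4. Exactness for $\kappa_c<\kappa_\infty<\infty$.** Take a sequence of ground states, conjugated if necessary to fix the sense of circulation. By Step 3 and Proposition 2,
$$d=(d_a,\mathbf d)=(a-a_v,\ \mathbf B-\mathbf B_v)\to0\quad\text{in }L^2\cap L^4.$$
Suppose that $d\neq0$ along a subsequence.

Multiply Eq. (6) by $R^2/N$. Lower the coefficient $g$ of its third term to $g_0=100\pi c$, so that all scaled couplings are bounded. Using Eq. (5), $P\mathbf f_v=0$ and Hölder's inequality, we obtain $0\ge X_R[d]-C\|d\|_4^3$, where
$$\begin{aligned}X_R[d]=R^2\langle d,H_+d\rangle+n_1R^2\Big[&-2\gamma\int S_v|\mathbf d|^2+2g_0\|a_vd_a+b_vd_\varphi\|^2\\&+2\gamma\|a_vd_a-b_vd_\varphi\|^2+8\pi c\|P(a_v\mathbf d+d_a\mathbf B_v)\|^2\Big].\end{aligned}$$

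Rescale $d$ so that $\|d\|+\|d\|_4=1$. Then $\limsup X_R[d]\le0$. The only negative term is bounded, so $R^2\langle d,H_+d\rangle\le C$. By (c), $d$ converges in $L^2\cap L^4$ to $\phi$ times a nonzero function of $\varphi$, which we again call $d$. Let $G_0$ be the limit of $g_0n_1R^2Q$. Using (d) and $2\Gamma s=1/2$, we find
$$0\ge\Big\langle-\tfrac12|\mathbf d|^2+2G_0(a_*d_a+b_*d_\varphi)^2+2\Gamma(a_*d_a-b_*d_\varphi)^2+\kappa a_*^2(d_\rho^2+d_z^2)\Big\rangle.$$

The integrand is positive definite. First, $\kappa a_*^2>1$. Second, $D_\rho/G_0\le1/100$, so by Eq. (7) the two middle terms sum to at least $2\kappa b_*^2d_\varphi^2/(\epsilon+0.01)\ge7d_\varphi^2$. They also control $d_a$ when $d_\varphi=0$. This contradicts $d\ne0$.

Hence $(a,\mathbf B)=(a_v,\mathbf B_v)$ for all large $R$, and rigidity gives (i). ∎
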